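\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{Prob}{Problem}

\def\e{\varepsilon}
\def\GL{\operatorname{GL}}
\def\EU{\operatorname{EU}}
\def\FU{\operatorname{FU}}
\def\KU{\operatorname{KU}}
\def\StU{\operatorname{StU}}
\def\cyc{\operatorname{cyc}}
\def\tr{\operatorname{tr}}
\def\uu{\mathfrak u}

\title[mixed commutators of elementary unitary groups]
{Generators and relations for mixed commutators of elementary unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(I,\Gamma)$ and $(J,\Delta)$ be form ideals of an arbitrary form ring, let $(K,\Omega)$ be their symmetrised product, and let $n\ge3$. Vavilov and Zhang proved that $[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]$ is generated by elementary conjugates and elementary commutators. They asked for a presentation of its quotient $Q_n$ by $\EU(2n,K,\Omega)$, and whether that presentation depends on $n$. We present $Q_n$ by five families of identities together with the values of an explicit homomorphism on an unstable $\KU_2$. For free form rings the identities alone are defining. In general the presentation does depend on $n$: for every $n\ge3$ the map $Q_n\to Q_{n+1}$ can have a kernel. We also remove the elementary conjugates from the generating set. The transvections of level $(K,\Omega)$ and the elementary commutators in $2n+1$ positions suffice, and this number is optimal.
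\end{abstract}

\maketitle

\section*{Introduction}

In \cite{VZ} Nikolai Vavilov and Zuhong Zhang found generators for the mixed commutator of two relative elementary subgroups of Bak's unitary group. In the present paper we determine the relations among these generators modulo the relative elementary subgroup, and we give a generating set without elementary conjugates. No commutativity, finiteness or stability condition is imposed.

\subsection{Earlier results}
Throughout, $(A,\Lambda)$ is a form ring with symmetry $\lambda$, $n\ge3$, $(I,\Gamma)$ and $(J,\Delta)$ are form ideals, and
$$ (K,\Omega)=(I,\Gamma)\circ(J,\Delta)=\big(IJ+JI,\ \Gamma_{\min}(IJ+JI)+{}^J\Gamma+{}^I\Delta\big). $$
The notation is recalled in \S~1. The elementary conjugates and the elementary commutators are
$$ Z_{ij}(a,c)=T_{ji}(c)T_{ij}(a)T_{ji}(-c),\qquad Y_{ij}(a,b)=[T_{ij}(a),T_{ji}(b)]. $$
In $Y_{ij}(a,b)$ the first transvection always has level $(I,\Gamma)$ and the second has level $(J,\Delta)$.

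Our starting point is \cite{VZ}, Theorems 1 and 5, which superseded a generation theorem of \cite{HVZ} for quasi-finite rings.

\begin{oldtheorem}\label{A}
The group $[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]$ is generated by the elementary conjugates of level $(K,\Omega)$ and the elementary commutators in one short and one long position. The quotient
$$ Q_n=[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]\big/\EU(2n,K,\Omega) $$
is central in $\EU(2n,A,\Lambda)/\EU(2n,K,\Omega)$.
\end{oldtheorem}

It follows that the stability map $Q_n\to Q_{n+1}$ is onto, \cite{VZ}, Theorem 9. Problem~3 of \cite{VZ} asks for a presentation of $Q_n$ and whether it depends on $n$. Some further congruences for $\GL(n,R)$ are found in \cite{VZ3}. Egor Voronetsky \cite{V1,V2} has since obtained presentations of relative Steinberg groups, including the unitary ones. These concern a single ideal, and the birelative case is posed as a problem in \cite{V1}.

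For the general linear group the generation theorem was later strengthened in another direction, see \cite{VZ2}, Theorem 1.

\begin{oldtheorem}\label{B}
Let $I,J$ be ideals of an associative ring $R$ and let $n\ge3$. Then $[E(n,R,I),E(n,R,J)]$ is generated by the commutators $[t_{ij}(a),t_{hk}(b)]$, where $a\in I$, $b\in J$.
\end{oldtheorem}

Theorem 4 of the same paper also restricts the positions that are used.

\subsection{The principal result}
Let $S$ be the abelian group with generators
$$ \{a,b\}\quad(a\in I,\ b\in J),\qquad \langle\gamma,\delta\rangle\quad(\gamma\in\overline\Gamma=\bar\lambda\Gamma,\ \delta\in\Delta) $$
and the following relations, where $c,d\in A$ and $r\in\Lambda$.
\begin{itemize}
\item[(S1)] Both symbols are biadditive.
\item[(S2)] $\{cad,b\}=\{a,dbc\}$ and $\{\bar a,\bar b\}=\{a,b\}$.
\item[(S3)] $\langle c\gamma\bar c,\delta\rangle=\langle\gamma,\bar c\delta c\rangle$.
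\item[(S4)] $\langle a-\bar\lambda\bar a,\delta\rangle=\{a,\delta\}$ and $\langle\gamma,b-\lambda\bar b\rangle=\{\gamma,b\}$.
\item[(S5)] $\{a,b\}=0$ if $a\in K$ or $b\in K$, and $\langle a\bar r\bar a,\delta\rangle=\langle\gamma,br\bar b\rangle=0$.
\end{itemize}
This group does not depend on $n$. Further, adjoin to $A$ two central idempotents $\xi,\eta$ fixed by the involution, and consider the subring
$$ D=A\oplus I\xi\oplus J\eta\oplus K\xi\eta\subseteq A[\xi,\eta]/(\xi^2-\xi,\eta^2-\eta) $$
with the form parameter $\Lambda\oplus\Gamma\xi\oplus\Delta\eta\oplus\Omega\xi\eta$. As usual, $\KU_2(2n,D)$ is the kernel of the map from the Steinberg group $\StU(2n,D)$ to $\EU(2n,D)$.

\begin{The}\label{main}
For any form ring, any two form ideals and any $n\ge3$ there is an exact sequence
$$ \KU_2(2n,D)\xrightarrow{\ \rho\ }S\xrightarrow{\ \sigma\ }Q_n\longrightarrow0. $$
Here $\sigma\{a,b\}$ and $\sigma\langle\gamma,\delta\rangle$ are the classes of $Y_{12}(a,b)$ and $Y_{1,-1}(\gamma,\delta)$, and $\rho$ is given by formula \eqref{rho}.

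Moreover, for any $g\in\EU(2n,I,\Gamma)$ and $h\in\EU(2n,J,\Delta)$ the class of $[g,h]$ equals $\sigma\psi(g,h)$, where $\psi(g,h)$ is the sum of $2n^2+n$ symbols read off from the entries of $g$ and $h$ by formulas \eqref{kappa} and \eqref{psi}.
\end{The}

The generation claim of Theorem~\ref{A} amounts to the surjectivity of $\sigma$. Most of (S1)--(S5) can be extracted from \cite{VZ}, Theorems 6 and 10 and Lemma 12, although the last two relations are obtained there only for $r\in\Gamma$ and $r\in\Delta$, respectively. Our main task is to show that no relation is missing. For this we lift the commutator to a conjugation invariant pairing $\psi$ with values in $S$.

The model for $S$ is the theorem of Guin-Wal\'ery--Loday \cite{GL} and Keune \cite{Ke}, which for $I\cap J=0$ identifies the stable linear birelative $K_2$ with $I\otimes_{A\otimes A^{\rm op}}J$. The ring $D$ is a version for two ideals of the usual double ring \cite{Mi}.

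\subsection{Generation without conjugates}
The next result is a unitary counterpart of Theorem~\ref{B} with the exact number of positions.

\begin{The}\label{gen}
For any form ring, any two form ideals and any $n\ge3$ the group $[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]$ is generated by
\par\smallskip
$\bullet$ the elementary transvections of level $(K,\Omega)$,
\par\smallskip
$\bullet$ the elementary commutators in the $2n+1$ positions $(1,j)$ with $j\ne1$, $(2,1)$ and $(2,-3)$.
\par\smallskip\noindent
There is a form ring with two form ideals for which no $2n$ positions suffice.
\end{The}

\subsection{Identities and stability}
The relations $\rho(w)=0$ are explicit once $w$ is given, but we do not compute $\KU_2(2n,D)$ in general. The following two theorems show that these relations can be replaced neither by further identities nor by any list independent of $n$.

\begin{The}\label{free}
If the form ring and the two form ideals are free in the sense of\/ {\rm\S~7}, then $\sigma$ is an isomorphism for all $n\ge3$, and $Q_n$ is free abelian with an explicit basis. Thus every identity among the classes of $Y_{12}$ and $Y_{1,-1}$ that holds in all form rings follows from {\rm(S1)--(S5)}.
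\end{The}

\begin{The}\label{unstable}
For every $n\ge3$ there is a form ring with two form ideals for which $Q_n\to Q_{n+1}$ is not injective.
\end{The}

On the other hand, $\rho$ commutes with stabilisation. Hence, by Theorem~\ref{main}, the map $Q_n\to Q_{n+1}$ is bijective whenever $\KU_2(2n,D)\to\KU_2(2n+2,D)$ is onto.

\subsection{Organisation of the paper}
Notation is fixed in \S~1. In \S\S~2 and 3 we construct $\sigma$, reproving Theorem~\ref{A} on the way. In \S~4 we construct $\psi$, and in \S~5 we prove Theorem~\ref{main}. Theorems \ref{gen}, \ref{free} and \ref{unstable} are proved in \S\S~6, 7 and 8, and \S~9 lists open problems. Beyond the Steinberg relations, the only result we quote without proof is Lemma~\ref{Z}.

\section{Form rings and unitary groups}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The identity matrix is $e$ and the matrix units are $e_{ij}$. The conventions for unitary groups are those of \cite{BV,VZ}.

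\subsection{Form rings and form ideals}
Let $A$ be an associative ring with $1$ and an involution $c\mapsto\bar c$, and let $\lambda$ be a central element with $\lambda\bar\lambda=1$. A form parameter is an additive subgroup $\Lambda$ such that
$$ \{c-\lambda\bar c\mid c\in A\}\subseteq\Lambda\subseteq\{c\mid c=-\lambda\bar c\},\qquad c\Lambda\bar c\subseteq\Lambda\quad(c\in A). $$
Denote by ${}^J\Gamma$ the additive span of all $b\gamma\bar b$, $b\in J$, $\gamma\in\Gamma$. A form ideal consists of an ideal $I=\bar I$ and an additive subgroup $\Gamma$ with ${}^A\Gamma\subseteq\Gamma$ and
$$ \Gamma_{\min}(I)=\{a-\lambda\bar a\mid a\in I\}+{}^I\Lambda\subseteq\Gamma\subseteq I\cap\Lambda. $$
The form ideal $(K,\Omega)$ is contained in both $(I,\Gamma)$ and $(J,\Delta)$. It equals $(I,\Gamma)$ when $(J,\Delta)=(A,\Lambda)$.

\subsection{Transvections}
Indices run over $\pm1,\dots,\pm n$, and $\e(i)$ is the sign of $i$. Put $\lambda_{ij}=\lambda^{(\e(j)-\e(i))/2}$. Put $\Gamma_i=\bar\lambda\Gamma$ for $i>0$ and $\Gamma_i=\Gamma$ for $i<0$, and similarly for other form parameters. Then $\lambda_{ij}\lambda_{jh}=\lambda_{ih}$ and $\lambda_{ij}\Gamma_j=\Gamma_i$. The rule
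$$ (ce_{ij})^*=\lambda_{ij}\bar c\,e_{-j,-i} $$
defines an involution of $M(2n,A)$. The elementary transvections are
$$ T_{ij}(c)=e+ce_{ij}-(ce_{ij})^*\quad(i\ne\pm j,\ c\in A),\qquad T_{i,-i}(c)=e+ce_{i,-i}\quad(c\in\Lambda_i). $$
They generate $\EU(2n,A,\Lambda)$, whose elements satisfy $g^*=g^{-1}$. We use the Steinberg relations in the following form. In (R4)--(R6) the indices $i,j,h$ have distinct absolute values.
\begin{itemize}
\item[(R1)] $T_{ij}(c)=T_{-j,-i}(-\lambda_{ij}\bar c)$.
\item[(R2)] $T_{ij}(c)T_{ij}(d)=T_{ij}(c+d)$.
\item[(R3)] $[T_{ij}(c),T_{hk}(d)]=e$ if $h\ne j,-i$ and $k\ne i,-j$.
\item[(R4)] $[T_{ij}(c),T_{jh}(d)]=T_{ih}(cd)$.
\item[(R5)] $[T_{ij}(c),T_{j,-i}(d)]=T_{i,-i}(cd-\lambda^{-\e(i)}\overline{cd})$.
\item[(R6)] $[T_{ij}(c),T_{j,-j}(d)]=T_{i,-j}(cd)T_{i,-i}(\lambda_{ij}cd\bar c)$.
\end{itemize}
These are the defining relations of $\StU$. By (R1), the last one can also be written as
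$$ [T_{ij}(-c),T_{-i,i}(d)]=T_{-i,j}(dc)T_{-j,j}(\lambda_{ij}\bar cdc). $$

In rows and columns $i,j$ the matrix $Y_{ij}(a,b)$ has the block
\begin{equation}\label{block}
\left[\begin{pmatrix}1&a\\0&1\end{pmatrix},\begin{pmatrix}1&0\\b&1\end{pmatrix}\right]=
\begin{pmatrix}1+ab+abab&-aba\\ bab&1-ba\end{pmatrix}.
\end{equation}
If $i\ne-j$, it has a second such block in rows and columns $-j,-i$, with parameters $-\lambda_{ij}\bar a$ and $-\lambda_{ji}\bar b$.

\subsection{Relative subgroups}
Let $\omega_1,\dots,\omega_n$ be a basis of $\mathbb R^n$ and put $\omega_{-i}=-\omega_i$. The position $(i,j)$ corresponds to the root $\alpha=\omega_i-\omega_j$ of the system $\mathrm C_n$. The root subgroup $X_\alpha(I)=X_{ij}(I)$ consists of the $T_{ij}(a)$ with $a\in I$ if $\alpha$ is short, and with $a\in\Gamma_i$ if $\alpha$ is long. We put $X_\alpha=X_\alpha(A)$.

From now on we omit the degree and the form parameters. Thus $\FU(I)$ is generated by all $X_\alpha(I)$, and $\EU(I)=\EU(2n,I,\Gamma)$ is its normal closure in $\EU(A)$. The following is \cite{BV}, Proposition 5.1.

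\begin{Lem}\label{Z}
For $n\ge3$ and any form ideal $(I,\Gamma)$, the group $\EU(I)$ is generated by the elementary conjugates ${}^tu$, where $u\in X_\alpha(I)$, $t\in X_{-\alpha}$ and $\alpha$ runs over all roots.
\end{Lem}

\subsection{Half-planes}
Relations (R1)--(R6) give
\begin{equation}\label{chev}
[X_\alpha(I),X_\beta(J)]\le\big\langle X_{r\alpha+s\beta}(K)\mid r,s>0\big\rangle\qquad(\beta\ne-\alpha).
\end{equation}
Relations (R4) and (R6) with $c=1$ give
\begin{equation}\label{split}
X_\alpha(J)\le\big\langle{}^gX_\nu(J)\mid g\in X_\mu,\ \mu,\nu\ne\pm\alpha\big\rangle.
\end{equation}

For $\beta\ne\pm\alpha$, the \emph{half-plane} $\Sigma=\Sigma(\alpha,\beta)$ is the set of roots in $\mathbb R\alpha+\mathbb R_{>0}\beta$. Let $U_\Sigma(I)$ be generated by the $X_\mu(I)$, $\mu\in\Sigma$. By \eqref{chev} it is normalised by $U_\Sigma(A)$ and by $L_\alpha=\langle X_\alpha,X_{-\alpha}\rangle$. Hence $L_\alpha$ also normalises
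$$ W_\Sigma=\big\langle[U_\Sigma(I),U_{-\Sigma}(J)],\ U_\Sigma(K),\ U_{-\Sigma}(K)\big\rangle. $$
For $j\ne\pm i$ one has
\begin{equation}\label{long}
X_{i,-i}(K)\le W_\Sigma,\qquad\text{where }\Sigma=\Sigma(2\omega_i,2\omega_j).
\end{equation}
Indeed, $\Omega_i$ is spanned by the elements $ab-\lambda^{-\e(i)}\overline{ab}$, $b\gamma\bar b$ and $a\delta\bar a$, where $a\in I$, $b\in J$, $\gamma\in\Gamma_i$, $\delta\in\Delta_i$. By (R5) and (R6), up to factors from $U_{\pm\Sigma}(K)$ the corresponding transvections lie in $[X_{i,-j}(I),X_{ij}(J)]$, $[X_{j,-j}(I),X_{ij}(J)]$ and $[X_{i,-j}(I),X_{-j,j}(J)]$, respectively.

\section{Elementary commutators modulo $\EU(K)$}

This section recovers the results of \cite{VZ}, \S\S~5 and 6. We need the second lemma in a form that applies to pairings other than the commutator.

\begin{Lem}\label{central}
Let $y=[u,v]$, where $u\in X_\alpha(I)$, $v\in X_{-\alpha}(J)$. If $g\in X_\beta$ and $\beta\ne\pm\alpha$, then $[g,y]\in U_\Sigma(K)$ for $\Sigma=\Sigma(\alpha,\beta)$. In particular, $y$ is central in $\EU(A)$ modulo $\EU(K)$.
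\end{Lem}

\begin{proof}
We have ${}^gu=uu'$ and ${}^gv=vv'$ with $u'\in U_\Sigma(I)$, $v'\in U_\Sigma(J)$. By \eqref{chev}, in the group $U_\Sigma(A)L_\alpha/U_\Sigma(K)$ the element $u'$ commutes with $v$ and $v'$, and $v'$ commutes with $u$. So in that group ${}^gy=[uu',vv']=y$. The last claim follows, because by \eqref{split} the $X_\beta$ with $\beta\ne\pm\alpha$ generate $\EU(A)$.
\end{proof}

\begin{Lem}\label{perp}
Let $\perp$ be a relation between elements of $\EU(I)$ and $\EU(J)$, preserved by simultaneous conjugation by $\EU(A)$. Assume that all sets $\{g\mid g\perp h\}$ and $\{h\mid g\perp h\}$ are subgroups. If $X_\alpha(I)\perp X_\beta(J)$ for all $\alpha,\beta$, then $\EU(I)\perp\EU(J)$.
\end{Lem}

\begin{proof}
By invariance and Lemma~\ref{Z} it is enough to show that $z\perp X_\beta(J)$ for all $\beta$ and all $z={}^tu$ with $u\in X_\alpha(I)$, $t\in X_{-\alpha}$.

$\bullet$ If $\beta\ne\alpha$, then ${}^{t^{-1}}X_\beta(J)\le\FU(J)$, and $u\perp\FU(J)$ by assumption.

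$\bullet$ If $\beta=\alpha$, then by \eqref{split} it suffices to show that ${}^{g}z\perp X_\nu(J)$ for $g\in X_\mu$ and $\mu,\nu\ne\pm\alpha$. We have $z=[u,t]^{-1}u$, so Lemma~\ref{central} for the levels $I$ and $A$ gives ${}^gz\in\langle z,\FU(I)\rangle$. Now apply the first case.
\end{proof}

\begin{Lem}\label{span}
The group $[\EU(I),\EU(J)]$ is generated by $\EU(K)$ and all elementary commutators.
\end{Lem}

\begin{proof}
Let $H$ be the group they generate. By (R4) and \eqref{long}, the normal subgroup $[\EU(I),\EU(J)]$ contains $\FU(K)$, and hence contains $H$. Conversely, $H$ is normal in $\EU(A)$ by Lemma~\ref{central}. By \eqref{chev}, Lemma~\ref{perp} applies to the relation $[g,h]\in H$.
\end{proof}

Thus $Q_n$ is central in $\EU(A)/\EU(K)$, and we write it additively. For $g\in\EU(I)$ and $h\in\EU(J)$ let $q(g,h)\in Q_n$ be the class of $[g,h]$. By centrality, $q$ is a homomorphism in each argument and is invariant under simultaneous conjugation. Therefore
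\begin{equation}\label{adj}
q([t,u],v)=q(u,[t^{-1},v])\qquad(t\in\EU(A),\ u\in\EU(I),\ v\in\EU(J)).
\end{equation}
By \eqref{chev}, $q$ vanishes on $X_\alpha(I)\times X_\beta(J)$ unless $\beta=-\alpha$.

\section{Relations among elementary commutators}

Let $y_{ij}(a,b)\in Q_n$ be the class of $Y_{ij}(a,b)$. For $\gamma\in\Gamma_i$ and $\delta\in\Delta_{-i}$ put
$$ \langle\gamma,\delta\rangle_i=\langle\lambda_{1i}\gamma,\lambda_{i1}\delta\rangle\in S. $$

\begin{Lem}\label{sigma}
There is an epimorphism $\sigma\colon S\to Q_n$ such that $\sigma\{a,b\}=y_{ij}(a,b)$ for all $i\ne\pm j$, and $\sigma\langle\gamma,\delta\rangle_i=y_{i,-i}(\gamma,\delta)$ for all $i$.
\end{Lem}

\begin{proof}
Substitute transvections into \eqref{adj} and drop the terms whose roots are not opposite. For $i,j,h$ with distinct absolute values we get the following.
{\small
$$
\begin{array}{lll|l}
t&u&v&\text{relation}\\ \hline
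T_{ih}(c)&T_{hj}(a)&T_{ji}(b)&y_{ij}(ca,b)=y_{hj}(a,bc)\\
T_{hj}(-c)&T_{ih}(a)&T_{ji}(b)&y_{ij}(ac,b)=y_{ih}(a,cb)\\
T_{ij}(c)&T_{j,-j}(\gamma)&T_{-i,i}(\delta)&y_{i,-i}(\lambda_{ij}c\gamma\bar c,\delta)=y_{j,-j}(\gamma,\lambda_{ij}\bar c\delta c)\\
T_{12}(1)&T_{2,-1}(a)&T_{-1,1}(\delta)&y_{1,-1}(a-\bar\lambda\bar a,\delta)=y_{2,-1}(a,\delta)\\
T_{12}(1)&T_{2,-2}(\gamma)&T_{-2,1}(b)&y_{1,-2}(\gamma,b)=y_{2,-2}(\gamma,b-\lambda\bar b)\\
T_{2,-2}(\bar r)&T_{12}(a)&T_{-1,1}(\delta)&y_{1,-1}(a\bar r\bar a,\delta)=0\\
T_{-2,2}(-r)&T_{1,-1}(\gamma)&T_{-1,-2}(b)&y_{1,-1}(\gamma,br\bar b)=0
\end{array}
$$}
Take $c=1$. Since $n\ge3$, the first two rows show that $y_{ij}(a,b)$ is the same for all short positions. The third row gives $y_{j,-j}(\gamma,\delta)=y_{i,-i}(\lambda_{ij}\gamma,\lambda_{ji}\delta)$ for $i\ne\pm j$, and then by transitivity for all $i,j$.

Now the table yields the first half of (S2), (S3), (S4) and the second half of (S5). By (R1) we have $y_{12}(a,b)=y_{-2,-1}(-\bar a,-\bar b)$, which gives the rest of (S2). Relation (S1) holds since $q$ is bimultiplicative, and the first half of (S5) holds since $\EU(K)$ is normal. Surjectivity is Lemma~\ref{span}.
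\end{proof}

The third row differs by a sign from the second congruence in \cite{VZ}, Theorem 6. Theorem~\ref{free} shows that the minus sign printed there has to be dropped.

\section{An invariant pairing}

\subsection{Half of the trace form}
Put
$$ \uu(I)=\{u\in M(2n,I)\mid u^*=-u,\ u_{i,-i}\in\Gamma_i\text{ for all }i\}, $$
and define $\uu(J)$ and $\uu(A)$ in the same way. The additive group $\uu(I)$ contains $x-x^*$ for all $x\in M(2n,I)$. If $u^*=-u$, then
\begin{equation}\label{polar}
\begin{gathered}
(z+z')u(z+z')^*=zuz^*+z'uz'^*+(x-x^*),\quad\text{where }x=zuz'^*,\\
(ce_{ij})u(ce_{ij})^*=\lambda_{ij}\,c\,u_{j,-j}\,\bar c\,e_{i,-i}.
\end{gathered}
\end{equation}
Hence $z\,\uu(I)z^*\subseteq\uu(I)$ for $z\in M(2n,A)$, and $z\,\uu(A)z^*\subseteq\uu(I)$ for $z\in M(2n,I)$.

For $u\in\uu(I)$ and $v\in\uu(J)$ define
\begin{equation}\label{kappa}
\kappa(u,v)={\sum}'\{u_{ij},v_{ji}\}+\sum_i\langle u_{i,-i},v_{-i,i}\rangle_i\in S.
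\end{equation}
The first sum is over the pairs $(i,j)$ with $j\ne-i$, diagonal pairs included, where only one of $(i,j)$ and $(-j,-i)$ is taken. By (S2) it does not matter which one. In all there are $2n^2+n$ terms.

Write $u\equiv u'$ if $\kappa(u-u',v)=0$ for all $v\in\uu(J)$.

\begin{Lem}\label{form}
The biadditive map $\kappa$ has the following properties.
\par\smallskip
$\bullet$ $\kappa(zuz^*,v)=\kappa(u,z^*vz)$ for all $z\in M(2n,A)$.
\par\smallskip
$\bullet$ $x-x^*\equiv0$ for $x\in M(2n,I^2)$, and $zwz^*\equiv0$ for $z\in M(2n,I)$, $w\in\uu(A)$. The same holds in the second argument, with $J$ in place of $I$.
\end{Lem}

\begin{proof}
For $x\in M(2n,I)$ and $y\in M(2n,J)$ put $\tau(x,y)=\sum_{i,j}\{x_{ij},y_{ji}\}$. By (S2) we have $\tau(zxz',y)=\tau(x,z'yz)$. Moreover,
\begin{equation}\label{tau}
\kappa(x-x^*,v)=\tau(x,v),\qquad\kappa(u,y-y^*)=\tau(u,y).
\end{equation}
It suffices to check this when $x$ or $y$ has a single non-zero entry. Off the positions $(i,-i)$ it is the definition of $\kappa$. In these positions it says that
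$$ \langle a-\lambda^{-\e(i)}\bar a,\delta\rangle_i=\{a,\delta\},\qquad\langle\gamma,b-\lambda^{\e(i)}\bar b\rangle_i=\{\gamma,b\}, $$
which follows from (S2) and from (S4) applied to $\lambda_{1i}a$ and $\lambda_{i1}b$.

By \eqref{polar} and \eqref{tau}, the failure of additivity in $z$ of the two sides of the first claim is $\tau(zuz'^*,v)$ and $\tau(u,z'^*vz)$, respectively. These are equal, so we may assume $z=ce_{ij}$. The claim then becomes $\langle\lambda_{ij}c\gamma\bar c,\delta\rangle_i=\langle\gamma,\lambda_{ij}\bar c\delta c\rangle_j$, which is (S3).

For $a,a'\in I$ we have $\{aa',b\}=\{a,a'b\}=0$. So \eqref{tau} gives $x-x^*\equiv0$ for $x\in M(2n,I^2)$. Now \eqref{polar} reduces the claim on $zwz^*$ to the case $z=ae_{ij}$, where it is (S5). The second argument is treated in the same way.
\end{proof}

\subsection{A truncated logarithm}
For $g\in\EU(I)$ the matrix $g-e$ need not lie in $\uu(I)$, so we add a quadratic correction. Let $\pi=\sum_{i>0}e_{ii}$, so that $\pi+\pi^*=e$. Put
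\begin{equation}\label{psi}
\ell(e+x)=x+x\pi x^*,\qquad\psi(g,h)=\kappa(\ell(g),\ell(h)).
\end{equation}

\begin{Lem}\label{pairing}
The map $\psi\colon\EU(I)\times\EU(J)\to S$ is well defined, is a homomorphism in each argument, and is invariant under simultaneous conjugation by $\EU(A)$. It vanishes on $X_\alpha(I)\times X_\beta(J)$ for $\beta\ne-\alpha$, and
$$ \psi(T_{ij}(a),T_{ji}(b))=\{a,b\}\quad(i\ne\pm j),\qquad\psi(T_{i,-i}(\gamma),T_{-i,i}(\delta))=\langle\gamma,\delta\rangle_i. $$
Finally, $q=\sigma\psi$.
\end{Lem}

\begin{proof}
For $g=e+x$, $h=e+y$ and $t\in\EU(A)$, multiplying out gives
\begin{align}
\ell(gh)&=\ell(g)+g\ell(h)g^*+(z-z^*),\qquad z=x\pi y^*g^*,\label{l1}\\
\ell({}^tg)&=t\ell(g)t^*+(tx)(t^*\pi t-\pi)(tx)^*.\label{l2}
\end{align}
For a transvection $T$ one has $\ell(T)=T-e$. By \eqref{l1} and induction, $\ell(\EU(A))\subseteq\uu(A)$. Writing $t^*=e+x'$, we deduce that
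$$ t^*\pi t-\pi=\ell(t^*)-\big(x'\pi^*-(x'\pi^*)^*\big)\in\uu(A). $$
By \eqref{l2}, $\ell$ maps all conjugates of transvections of level $(I,\Gamma)$ into $\uu(I)$. By \eqref{l1} it then maps $\EU(I)$ into $\uu(I)$.

Let $g,h\in\EU(I)$ and $u=\ell(h)$. By Lemma~\ref{form},
$$ gug^*=u+\big(xu-(xu)^*\big)+xux^*\equiv u. $$
The same lemma disposes of the last terms in \eqref{l1} and \eqref{l2}, so
$$ \ell(gh)\equiv\ell(g)+\ell(h),\qquad\ell({}^tg)\equiv t\ell(g)t^*. $$
The same holds for $J$. Thus $\psi$ is bimultiplicative, and it is invariant since $\kappa(tut^*,tvt^*)=\kappa(u,v)$. Its values on transvections are read off from \eqref{kappa}.

By Lemma~\ref{sigma}, the pairings $q$ and $\sigma\psi$ agree on pairs of transvections. It remains to apply Lemma~\ref{perp} to the relation $q(g,h)=\sigma\psi(g,h)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Denote the generators of $\StU(2n,D)$ by $x_{ij}(\cdot)$, and consider a word
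$$ w=\prod_{k=1}^rx_{i_kj_k}(c_k+a_k\xi+b_k\eta+d_k\xi\eta). $$
Put
$$ t_k=T_{i_1j_1}(c_1)\cdots T_{i_{k-1}j_{k-1}}(c_{k-1}),\qquad u_k={}^{t_k}T_{i_kj_k}(a_k),\qquad v_k={}^{t_k}T_{i_kj_k}(b_k), $$
and define
\begin{equation}\label{rho}
\rho(w)=\sum_{k<l}\psi(u_k,v_l)=\sum_{k<l}\kappa(u_k-e,\,v_l-e).
\end{equation}
Specialising $\xi$ and $\eta$ to $0$ or $1$ gives four matrices $w_{00},w_{10},w_{01},w_{11}\in\EU(A)$. These specialisations embed $D$ in $A^4$. So $w$ represents an element of $\KU_2(2n,D)$ if and only if all four matrices equal $e$.

By Lemma~\ref{pairing}, the set $\mathcal H=S\times\EU(J)\times\EU(I)\times\EU(A)$ is a group under
$$ (s,v,u,t)(s',v',u',t')=\big(s+s'+\psi(u,{}^tv'),\ v\cdot{}^tv',\ u\cdot{}^tu',\ tt'\big). $$
Since $q=\sigma\psi$, the map $(s,v,u,t)\mapsto\sigma(s)\,vut$ is a homomorphism from $\mathcal H$ to $\EU(A)/\EU(K)$. Put
$$ \theta\big(x_{ij}(c+a\xi+b\eta+d\xi\eta)\big)=\big(0,T_{ij}(b),T_{ij}(a),T_{ij}(c)\big) $$
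and extend $\theta$ multiplicatively to words. Then $\theta(w)=(\rho(w),v,u,t)$, where
\begin{equation}\label{spec}
t=w_{00},\quad ut=w_{10},\quad vt=w_{01},\quad\sigma(\rho(w))\,vut\equiv w_{11}\pmod{\EU(K)}.
\end{equation}
Indeed, both sides of each formula are multiplicative in $w$ and agree on the generators.

\smallskip
$\bullet$ \emph{The map $\rho$ is well defined.} Let $w$ be one of the relators (R1)--(R6), with inverses of generators written by changing the sign of the parameter. By \eqref{spec} we have $t=u=v=e$. All roots occurring in $w$ lie in one system of positive roots. By \eqref{chev}, each $u_k$ and each $v_l$ is a product of transvections of its own level belonging to positive roots. No two positive roots are opposite, so $\rho(w)=0$ by Lemma~\ref{pairing}. Thus $\theta$ is a homomorphism $\StU(2n,D)\to\mathcal H$.

\smallskip
$\bullet$ \emph{One has $\sigma\rho=0$ on $\KU_2(2n,D)$.} For $w$ in this group, \eqref{spec} gives $\theta(w)=(\rho(w),e,e,e)$ and $\sigma(\rho(w))=0$. In particular, $\rho$ is a homomorphism on $\KU_2(2n,D)$.

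\smallskip
$\bullet$ \emph{The kernel of $\sigma$ lies in the image of $\rho$.} Let $\sigma(s)=0$. By (S1), $s$ is a sum of symbols. The corresponding product of elementary commutators lies in $\EU(K)$, so
$$ \prod_kY_{i_kj_k}(a_k,b_k)\cdot\prod_l{}^{g_l}T_{h_lm_l}(d_l)=e $$
for some $g_l\in\EU(A)$ and some transvections of level $(K,\Omega)$. Lift each $g_l$ to a word $\tilde g_l$ with parameters in $A\subseteq D$, and put
$$ w=\prod_k[x_{i_kj_k}(a_k\xi),x_{j_ki_k}(b_k\eta)]\cdot\prod_l{}^{\tilde g_l}x_{h_lm_l}(d_l\xi\eta). $$
Then $w_{11}=e$, and the other three specialisations kill every factor. So $w\in\KU_2(2n,D)$. The map $\theta$ kills the second product and sends the $k$-th commutator to the $k$-th symbol of $s$. Hence $\rho(w)=s$.

\smallskip
The remaining claims of Theorem~\ref{main} are contained in Lemmas~\ref{sigma} and~\ref{pairing}.\qed

\section{Discarding the elementary conjugates}

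Here we prove Theorem~\ref{gen}. Let $H$ be a subgroup containing $\FU(K)$. Call a root $\alpha$ \emph{good} if $H$ contains $Y_\alpha=[X_\alpha(I),X_{-\alpha}(J)]$.

\begin{Lem}\label{half}
If all roots of a half-plane $\Sigma$ are good, then $W_\Sigma\le H$.
\end{Lem}

\begin{proof}
Let $H'\le H$ be generated by $\FU(K)$ and the $Y_\mu$, $\mu\in\Sigma$. Let $\beta\in\Sigma$ and $u\in X_\beta(I)$. Then $u$ normalises $Y_\beta$, and by Lemma~\ref{central} it conjugates the other $Y_\mu$, $\mu\in\Sigma$, into $H'$. It conjugates $X_\nu(K)$ into $\FU(K)$ for $\nu\ne-\beta$, while $[u,X_{-\beta}(K)]\subseteq Y_\beta$. Thus $U_\Sigma(I)$ normalises $H'$, and by symmetry so does $U_{-\Sigma}(J)$. The commutators of the generators of these two groups lie in $H'$. Hence so does their mutual commutator subgroup.
\end{proof}

For $i\ne\pm h$ let $E_{ih}$ be the normal closure in $L_{\omega_i-\omega_h}$ of all $T_{ih}(d)$ and $T_{hi}(d)$, $d\in IJ$. Write $i\sim h$ if $E_{ih}\le H$. By (R1), the product $E_{ih}E_{-i,-h}$ contains $X_{ih}(K)$ and $X_{hi}(K)$. The first two parts of the next lemma are variants of \cite{VZ2}, Lemmas 7 and 6.

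\begin{Lem}\label{moves}
Let $i,j,h$ have distinct absolute values.
\begin{itemize}
\item[(a)] If $\omega_i+\omega_j$ and $\omega_h+\omega_j$ are good, then $i\sim h$.
\item[(b)] If $i\sim h$ and $\omega_i+\omega_j$ is good, then $\omega_h+\omega_j$ is good.
\item[(c)] If $i\sim h$, $-i\sim-h$ and $2\omega_i$ is good, then $2\omega_h$ is good.
\end{itemize}
\end{Lem}

\begin{proof}
Put $\alpha=\omega_i-\omega_h$ and $\Sigma=\Sigma(\alpha,\omega_i+\omega_j)=\{\omega_i+\omega_j,\omega_h+\omega_j\}$.

(a) By (R4), $W_\Sigma$ contains $T_{ih}(ab)$ and $T_{hi}(ab)$ for $a\in I$, $b\in J$. It is normalised by $L_\alpha$ and lies in $H$ by Lemma~\ref{half}.

(b) The group $V=\langle E_{ih},U_{\pm\Sigma}(K)\rangle\le H$ is normalised by $L_\alpha$. For $y=Y_{i,-j}(a,b)$, formula \eqref{block} gives
\begin{align*}
[T_{ih}(c),y]&=T_{ih}(-abc-ababc)\,T_{-j,h}(-babc),\\
[T_{hi}(c),y]&=T_{hi}(cab)\,T_{h,-j}(-caba).
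\end{align*}
Both lie in $V$. Hence $[g,y]\in V$ and ${}^gy\in H$ for every $g\in L_\alpha$. The monomial matrix $g=T_{ih}(1)T_{hi}(-1)T_{ih}(1)$ conjugates $Y_{\omega_i+\omega_j}$ onto $Y_{\omega_h+\omega_j}$.

(c) Take instead $\Sigma=\Sigma(\alpha,2\omega_i)$ and $V=\langle E_{ih},E_{-i,-h},U_{\pm\Sigma}(K)\rangle$. This group contains $X_\mu(K)$ for all roots $\mu$ in the span of $\omega_i,\omega_h$. By Lemma~\ref{central} it contains $[X_{\pm\alpha},Y_{i,-i}(\gamma,\delta)]$, and we conclude as in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $H$ be generated by the elements listed in the theorem, and put $\Theta=\{\pm2,\dots,\pm n\}$. The roots
$$ 2\omega_1,\qquad\omega_1+\omega_j\ (j\in\Theta),\qquad\omega_2+\omega_{-1},\qquad\omega_2+\omega_3 $$
are good. Below $j,h\in\Theta$ and $j\ne\pm h$.

By (a) we have $j\sim h$ for all such pairs, and also $1\sim2$. Let $j\ne\pm2$. By (b) the root $\omega_2+\omega_j$ is good. By (a) it follows that $1\sim j$, and then by (b) all $\omega_j+\omega_h$ are good. Since $2\sim j$, the root $\omega_j+\omega_{-1}$ is good. Since $3\sim-2$, so is $\omega_{-2}+\omega_{-1}$. Thus all short roots are good.

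Now (a) gives $E_{ik}\le H$ for all $i\ne\pm k$, so $H$ contains the short elementary conjugates of level $(K,\Omega)$. By (c) all long roots are good. By Lemma~\ref{half} and \eqref{long}, $H$ contains the long elementary conjugates too. Lemmas~\ref{Z} and~\ref{span} give $H=[\EU(I),\EU(J)]$.

For the lower bound, let $A_\pm$ be the free ring $\mathbb Z\langle a,b\rangle$ with $\bar a=\pm a$, $\bar b=\pm b$ and $\lambda=1$. Take $I=(a)$, $J=(b)$ and the maximal form parameters. For $g\equiv e\pmod K$ let $\chi(g)\in\mathbb Z^{2n}$ list the coefficients of the monomial $ab$ in the diagonal entries of $g$. This is a homomorphism, trivial on $\FU(K)$.

Let $f_i$ be the standard basis of $\mathbb Z^{2n}$. By \eqref{block}, $\chi(Y_{\omega_i+\omega_j})=\mathbb Z(f_i+f_j)$ for $i\ne\pm j$. Since $n\ge3$, these vectors span a lattice of rank $2n$. Over $A_+$ the elements of $\Gamma$ have no linear terms, so $\chi$ kills all long elementary commutators, and at least $2n$ short positions are needed. Over $A_-$ the vector $\chi(Y_{1,-1}(a,b))=f_1$ has odd sum of coordinates, so a long position is needed. Hence $A_+\times A_-$ requires $2n+1$ positions.
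\end{proof}

\section{Free form rings}

Let $A$ be the free associative algebra over $\mathbb Z[\lambda,\lambda^{-1}]$ on an alphabet $\mathcal A\sqcup\mathcal I\sqcup\mathcal J$. Each of the three classes consists of pairs of distinct letters $z,\bar z$ and of \emph{special} letters, for which $\bar z=-\bar\lambda z$. Together with $\bar\lambda=\lambda^{-1}$ this defines an involution. Let $I$ and $J$ be generated by $\mathcal I$ and $\mathcal J$. Let $\Lambda$ be the least form parameter containing all special letters, and let $\Gamma$ and $\Delta$ be the least relative form parameters containing the special letters of $\mathcal I$ and of $\mathcal J$. We call such a triple \emph{free}. Every form ring with two form ideals is an image of a free triple.

\begin{proof}[Proof of Theorem \ref{free}]
Let $C$ be the free abelian group on the monomials $\lambda^kzwz'w'$, where $z\in\mathcal I$, $z'\in\mathcal J$ and $w,w'$ are words in $\mathcal A$. Define an additive map $\cyc\colon A\to C$ by
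$$ \cyc(\lambda^kw_1zwz'w_2)=\lambda^kzwz'w_2w_1 $$
for words $w_1,w,w_2$ in $\mathcal A$, and by zero on monomials of any other shape. Then $\cyc(cd)=\cyc(dc)$ for $c\in A$, $d\in K$, and $\cyc$ vanishes on $JI$ and on $K^2$.

Therefore $\chi(g)=\cyc(\tr(g-e))$ is a conjugation invariant homomorphism on the invertible matrices $g\equiv e\pmod K$. It kills transvections, so it kills $\EU(K)$ and is defined on $Q_n$. By \eqref{block},
$$ \chi\sigma\{a,b\}=\cyc(ab+\bar a\bar b),\qquad\chi\sigma\langle\gamma,\delta\rangle=\cyc(\gamma\delta). $$

Consider the involution $\iota(\lambda^kzwz'w')=\lambda^{-k}\bar z\,\overline{w'}\,\overline{z'}\,\bar w$ of $C$. It satisfies $\iota\cyc(ab)=\cyc(\bar a\bar b)$ and permutes the basis up to sign. A basis element is fixed up to sign exactly when $z,z'$ are special, $w'$ is the word underlying $\bar w$, and $k=-1-m$, where $m$ is the number of special letters in $w$. Such an element equals
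$$ \pm\bar\lambda zwz'\bar w=\pm\chi\sigma\langle\bar\lambda z,wz'\bar w\rangle. $$

We claim that $S$ is generated by the following symbols:
\par\smallskip
$\bullet$ $\langle\bar\lambda z,wz'\bar w\rangle$, where $z\in\mathcal I$, $z'\in\mathcal J$ are special and $w$ is a word in $\mathcal A$,
\par\smallskip
$\bullet$ $\{\lambda^kzw,z'w'\}$, for one basis element $c=\lambda^kzwz'w'$ from each two-element orbit of $\iota$.
\par\smallskip
By (S2) and (S5), the symbol $\{a,b\}$ is an additive function of $\cyc(ab)$, and this function is $\iota$-invariant. On the fixed basis elements it is covered by the first family, since $\{\gamma,\delta\}=2\langle\gamma,\delta\rangle$ by (S4). So all short symbols are in the span of our list.

Next, $\Delta$ is spanned by the elements $b-\lambda\bar b$, $br\bar b$ and $wz'\bar w$, where $z'\in\mathcal J$ is special and $w$ is any word. The group $\overline\Gamma$ has a similar spanning set. By (S3)--(S5), modulo short symbols every long symbol is an integral combination of symbols $\langle\bar\lambda z,wz'\bar w\rangle$. By (S3) and (S5) such a symbol vanishes if $w\in I$ or $w\in J$. This proves the claim.

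Under $\chi\sigma$ the first family goes, up to sign, to distinct fixed basis elements, and the second goes to the elements $c+\iota c$. These images are linearly independent. So the listed symbols form a basis of $S$, and $\sigma$ is injective.
\end{proof}

\section{Failure of injective stability}

Fix $n\ge3$ and put $p=2n+1$. Let $F$ be the free associative $\mathbb F_2$-algebra on the entries of two $p\times p$ matrices $\mathbf a=(a_{ij})$ and $\mathbf b=(b_{ij})$. Let $\mathfrak r$ be the ideal generated by the entries of $\mathbf{ab}$ and $\mathbf{ba}$. The ring $R=F/\mathfrak r=\bigoplus R_d$ is graded by degree. We put $R_d=0$ for $d<0$ and $\deg0=-\infty$.

We first show that elementary groups of degree less than $p$ do not detect these relations. The first lemma is a weak algorithm in the sense of Cohn \cite{Co}, Chapter 2. The second follows the method of Silvester \cite{Si}, see also \cite{Mi}, \S~10.

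\subsection{A weak algorithm}

\begin{Lem}\label{weak}
Let $1\le r<p$, $f_s\in R_{d_s}$ and $0\ne g_s\in R_{N-d_s}$ for $1\le s\le r$. If $\sum f_sg_s=0$, then for some $l$ one has $f_l=\sum_{s\ne l}f_sh_s$ with $h_s\in R_{d_l-d_s}$. In particular, $\deg fg=\deg f+\deg g$ in $R$.
\end{Lem}

\begin{proof}
Let $V=\mathbb F_2^p$, with basis $v_k$, and put $\zeta=\sum v_k\otimes v_k$. The monomials of degree $d\ge1$ with a given pattern of letters $a$ and $b$ span a copy of $V^{\otimes2d}$ in $F$, with one factor for each subscript. At each junction of two letters of different kinds the relations factor out $\zeta$ from the two adjacent factors. Different junctions involve disjoint factors, and the first and last factors are not involved.

Thus $R_d=R_d'\otimes V=V\otimes R_d''$, and left multiplications do not affect the last factor $V$. For $d,d'\ge1$ the kernel of the multiplication $R_d\otimes R_{d'}\to R_{d+d'}$ lies in $R_d'\otimes\zeta\otimes R_{d'}''$.

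Put $d=\max d_s$, $d'=N-d$ and $L=\sum_{d_s<d}f_sR_{d-d_s}$. By assumption, the tensor $t=\sum_{d_s=d}f_s\otimes g_s$ is congruent modulo $L\otimes R_{d'}$ to an element of the kernel of the multiplication. We claim that $t$ vanishes in $(R_d/L)\otimes R_{d'}$.

If $d=0$ or $d'=0$, that kernel is zero. Otherwise $L=L'\otimes V$ for a subspace $L'\subseteq R'_d$, and the image of $t$ lies in $(R_d'/L')\otimes\zeta\otimes R_{d'}''$. A non-zero element of this space has rank at least $p$ as a tensor in $(R_d/L)\otimes R_{d'}$, whereas $t$ has rank at most $r<p$. This proves the claim.

Since the $g_s$ are non-zero, the $f_s$ with $d_s=d$ are linearly dependent modulo $L$, as required. The last assertion follows from the case $r=1$.
\end{proof}

\subsection{Elementary groups of small degree}
As usual, $t_{ij}(c)=e+ce_{ij}$, and $E(m,F,\mathfrak r)$ is the normal closure in $E(m,F)$ of the $t_{ij}(c)$, $c\in\mathfrak r$.

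\begin{Lem}\label{small}
For $1\le m<p$ the kernel of $E(m,F)\to E(m,R)$ is $E(m,F,\mathfrak r)$.
\end{Lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. The group $G=E(m,F)/E(m,F,\mathfrak r)$ is generated by well-defined elements $t_{ij}(c)$, $c\in R$. It contains the permutation matrices, since the characteristic is $2$, and it acts on rows over $R$. We must show that $G\to E(m,R)$ is injective.

\smallskip
\emph{Step 1.} Let $\mathbf d=(d_1,\dots,d_m)$, where $d_i\in\{-\infty,0,1,\dots\}$ and some $d_i$ is finite. Call $t_{ij}(c)$ \emph{admissible} if $d_i+\deg c\le d_j$. Let $P_{\mathbf d}\le G$ be generated by the admissible transvections. We show that $P_{\mathbf d}$ embeds in $E(m,R)$.

Group the indices into blocks according to the value of $d_i$. An element of $P_{\mathbf d}$ is represented over $F$ by a product $h_1h_0$, with $h_1$ block unitriangular and $h_0$ block diagonal. The blocks of $h_0$ for finite values have entries in $\mathbb F_2$. The block for $-\infty$, if present, lies in $E(m',F)$ with $m'<m$. Suppose $h_1h_0$ is trivial over $R$. Then the blocks over $\mathbb F_2$ are trivial, and the remaining block lies in $E(m',F,\mathfrak r)$ by induction. Also $h_1\equiv e\pmod{\mathfrak r}$, so $h_1\in E(m,F,\mathfrak r)$. This proves the assertion, and we now regard elements of $P_{\mathbf d}$ as matrices over $R$.

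\smallskip
\emph{Step 2.} Consider rows $v$ with $\deg v_k\le d_k$ for all $k$. Say that $v$ \emph{drops at $i$} if $\deg v_i<d_i$. Call $h\in P_{\mathbf d}$ \emph{safe for $v$} if it is a product of admissible transvections and permutations preserving $\mathbf d$, such that every initial subproduct takes $v$ to a row that drops somewhere. We claim that if $v$ drops at $i$ and $vh$ drops at $j$, then $h$ is safe for $v$.

For indices with finite $d_k,d_l$, let $\hat v_k$ be the component of $v_k$ of degree $d_k$, and let $\hat h_{kl}$ be the component of $h_{kl}$ of degree $d_l-d_k$. Then $\widehat{vh}=\hat v\hat h$ and $\widehat{hh'}=\hat h\,\widehat{h'}$. Denote the standard columns by $e_k$.

$\bullet$ Suppose first that $\hat he_i=e_i$, and write $h=h_1h_0$ as above. The block of $h_0$ containing $i$ fixes $e_i$, so it is a product of transvections $t_{kl}(1)$ with $l\ne i$. The other blocks do not involve $i$. Further, $\hat h_1e_i=e_i$, and $h_1$ is the product of the $t_{kl}((h_1)_{kl})$ taken in the order of decreasing $d_l$. Thus $h$ is a product of admissible transvections $t$ with $\hat te_i=e_i$. Each of them preserves dropping at $i$, so $h$ is safe.

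In general put $c=\hat he_j$. Then $\hat vc=0$. The diagonal blocks of $\hat h$ are invertible, so $c_l=1$ for some $l$ with $d_l=d_j$. For any column with $c_l=1$ and $c_k\in R_{d_l-d_k}$ put $g(c,l)=\prod_{k\ne l}t_{kl}(c_k)\in P_{\mathbf d}$.

$\bullet$ Suppose that $c=e_i$, or that one can choose $l\ne i$. Then $g=g(c,l)$ is safe for $v$ by the first case, and $vg$ drops at $l$. Let $\tau$ be the transposition of $l$ and $j$, trivial if $l=j$. The row $vg\tau$ drops at $j$, and $h'=(g\tau)^{-1}h$ satisfies $\widehat{h'}e_j=e_j$. By the first case $h'$ is safe for $vg\tau$, so $h$ is safe for $v$.

$\bullet$ Otherwise $d_i=d_j$ and $c=e_i+c'$, where $c'\ne0$ is supported on indices $k$ with $d_k<d_i$, and $\hat vc'=0$. Lemma~\ref{weak} gives such an index $l$ and a column $c''$ with $c''_l=1$, $c''_k\in R_{d_l-d_k}$ and $\hat vc''=0$. The element $g=g(c'',l)$ is safe for $v$, and $vg$ drops at $l$. The $i$-th entry of $\hat g^{-1}c$ is still $1$, and $i\ne l$. So the second case applies to $vg$ and $g^{-1}h$. This proves the claim.

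\smallskip
\emph{Step 3.} Define the norm of a row as $\sum_{v_i\ne0}(1+\deg v_i)$. Let $g\in G$ be trivial over $R$. Write $g$ as a word in transvections and permutations, and follow the row $f=(1,0,\dots,0)$ along this word. Choose the word so that the largest norm $N$ on the way is least possible and, subject to this, occurs least often.

Suppose $N>1$. Take a maximal run of rows of norm $N$, and consider the subword leading from the row before the run to the row after it. Its first and last letters are transvections. Move all its permutations to its right end, conjugating the transvections they pass. This does not raise the largest norm or the number of its occurrences, so we may assume that the subword consists of transvections.

A transvection changes only one coordinate. Hence all rows of the run have the same degree vector $\mathbf d$, and the two adjacent rows are bounded by $\mathbf d$ and drop. If a letter $t_{ij}(c)$ of the subword takes $u$ to $u'$, then $\deg u_i=d_i$, and $u_ic=u_j'-u_j$ has degree at most $d_j$. So this letter is admissible, by the last assertion of Lemma~\ref{weak}. By Step 2 we can replace the subword by one along which all norms are less than $N$. This contradicts the choice of the word.

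Thus $N=1$. After all permutations are moved to the right end and multiplied together, every letter fixes $f$. So $g\in P_{(0,-\infty,\dots,-\infty)}$, and $g=1$ by Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{unstable}}
Let $I_0$ and $J_0$ be the ideals of $R$ generated by the $a_{ij}$ and by the $b_{ij}$, and put $K_0=I_0J_0+J_0I_0$. Take $A=R\times R^{\rm op}$ with the exchange involution, $\lambda=1$ and $\Lambda=\{(c,-c)\mid c\in R\}$. Put $I=I_0\times I_0$ and $J=J_0\times J_0$. Here all relative form parameters are uniquely determined.

Projection to the first factor is injective on $\EU(A)$, because $g^*=g^{-1}$. It sends $T_{ij}((c,d))$ to $t_{ij}(c)t_{-j,-i}(-d)$ for $i\ne\pm j$, and $T_{i,-i}((c,-c))$ to $t_{i,-i}(c)$. For every $k\ge3$ it therefore identifies
$$ Q_k=[E(2k,R,I_0),E(2k,R,J_0)]\big/E(2k,R,K_0). $$
By Lemma~\ref{sigma}, (S2) and (S4), the class $y(a,b)$ of $[t_{ij}(a),t_{ji}(b)]$ equals $\sigma\{(a,0),(b,0)\}$ for all $i\ne j$. In particular, we may renumber the indices freely. We show that
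$$ s=\sum_{i,j=1}^py(a_{ij},b_{ji}) $$
is zero in $Q_{n+1}$ and non-zero in $Q_n$.

In degree $2n+2=p+1$, number the indices $0,1,\dots,p$ and put
$$ g_i=\Big[\prod_{j=1}^pt_{0j}(a_{ij}),\ \prod_{j=1}^pt_{j0}(b_{ji})\Big]. $$
By bimultiplicativity, the class of $g_1\cdots g_p$ is $s$. Let $\mathbf a_i$ be the rows of $\mathbf a$ and $\mathbf b_i$ the columns of $\mathbf b$. Since all products $\mathbf a_i\mathbf b_{i'}$ vanish, the block form of \eqref{block} gives $g_i=\operatorname{diag}(1,e-\mathbf b_i\mathbf a_i)$ and
$$ g_1\cdots g_p=\operatorname{diag}(1,e-\mathbf{ba})=e. $$
So $s=0$ in $Q_{n+1}$.

Suppose that $s=0$ in $Q_n$, and let $\mathfrak k$ be the preimage of $K_0$ in $F$. Since $2n<p$, Lemma~\ref{small} shows that
$$ g=\prod_{i,j}[t_{12}(a_{ij}),t_{21}(b_{ji})]\in E(2n,F,\mathfrak k). $$
Elements of $\mathfrak k$ have no terms of degree less than $2$. Hence the coefficient of $a_{11}b_{11}$ in the trace is a homomorphism on the congruence subgroup $\GL(2n,F,\mathfrak k)$, invariant under conjugation by $\GL(2n,F)$. It vanishes on transvections and hence on $E(2n,F,\mathfrak k)$. By \eqref{block} its value on $g$ is $1$, a contradiction.\qed

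\section{Final remarks}

The proof of Theorem~\ref{unstable} relies on the weak algorithm, and the ring used there is far from commutative.

\begin{Prob}
Can $Q_n\to Q_{n+1}$ fail to be injective for a commutative form ring and $n\ge3$?
\end{Prob}

The proof of Lemma~\ref{central} uses only \eqref{chev} and \eqref{split}, and that of Lemma~\ref{perp} needs in addition only Lemma~\ref{Z}. The construction of $\kappa$, on the other hand, uses that the long root subgroups are abelian.

\begin{Prob}
Find the analogues of $S$ and $\psi$ for odd unitary groups.
\end{Prob}

\end{document}
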